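\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{pr}{Problem}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\K{\mathcal K}
\newcommand\V{\mathcal V}
\newcommand\E{\mathcal E}
\newcommand\dq{\mathfrak d}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On Heine's discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A higher Lam\'e equation has the form
$$\Big\{Q(z)\frac{d^k}{dz^k}+\dots+Q_1(z)\frac{d}{dz}-\la_nV(z)\Big\}S(z)=0,$$
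where $\deg Q=k+r$ and $V$ is monic of degree $r$. For large $n$ there are $\binom{n+r}{r}$ choices of $V$ for which it has a polynomial solution of degree $n$. They are distinct unless the equation lies on a certain hypersurface, first considered by Heine. For all $k\ge2$ and $r\ge1$ we show that these hypersurfaces, in the space of roots of $Q$, equidistribute as $n\to\infty$. We find their limit, which depends only on $Q$. For the Heun equation it has an everywhere explicit density, written in terms of the Chebotarev centre of the three roots.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Fix $k\ge2$ and $r\ge1$, and put $l=k+r$. We consider the equation
\begin{equation}\label{eq:main}
\dq S=\la_nVS,\qquad \dq=\sum_{i=1}^kQ_i(z)\frac{d^i}{dz^i},\qquad Q_k=Q=\prod_{i=1}^l(z-a_i),
\end{equation}
where $\deg Q_i\le i+r$ and $V=\prod_{j=1}^r(z-b_j)$. Here $\la_n=\la(n)$, and $\la(m)$ is the coefficient of $z^{m+r}$ in $\dq z^m$. For $k=2$ this is the generalized Lam\'e equation, and for $k=2$, $r=1$ it is the Heun equation. If \eqref{eq:main} has a polynomial solution $S$ of degree $n$, then $V$ is called a \emph{Van Vleck polynomial} and $S$ a \emph{Stieltjes polynomial}.

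For large $n$ there are $\binom{n+r}{r}$ Van Vleck polynomials, counted with multiplicity \cite{Sh1}. Heine \cite{He} knew that they are distinct off a discriminantal hypersurface. As \cite{Sh1} points out, its equation is hard to obtain.

\begin{pr}
Where does Heine's hypersurface lie when $n$ is large?
\end{pr}

Earlier asymptotic work on \eqref{eq:main} keeps $\dq$ fixed. Shapiro, Takemura and Tater \cite{STT} found the limit of the Van Vleck roots for the Heun equation. Mart\'inez-Finkelshtein and Rakhmanov \cite{MFR1,MFR2} described the limit set for $k=2$ and derived quantization conditions away from its branchings. For higher order, Holst and Shapiro \cite{HS} found the limits of the Stieltjes polynomials, and Shapiro \cite{Sh2} found the exterior potential of the spectrum for $r=1$. Collisions of eigenvalues have been studied for particular confluent equations, the quasi-exactly solvable quartic \cite{ShT,BCG} and sextic \cite{GR} oscillators. The closest result known to us is that of Bertola, Chavez-Heredia and Grava \cite{BCG}, who located the collisions for the quartic by a pair of quantization conditions.

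We let $a=(a_1,\dots,a_l)\in\bC^l$ vary, and assume that each $Q_i$ is a polynomial in $(z,a)$ of total degree at most $i+r$. In \S\ref{s:local} we define \emph{Heine's discriminant} $D_n(a)$. It is a polynomial of degree at most $rn\binom{n+r}{r}$, and it vanishes exactly when some Van Vleck polynomial is multiple. We assume throughout that $D_n\not\equiv0$ for large $n$. By the theorems of Stieltjes and Br\"and\'en \cite{Br} this holds for
\begin{equation}\label{eq:class}
\dq=Q\frac{d^k}{dz^k}+\sum_{i=1}^l\frac{\rho_iQ}{z-a_i}\frac{d^{k-1}}{dz^{k-1}},\qquad\rho_i>0.
\end{equation}
Hence it holds for all choices of $Q_1,\dots,Q_{k-1}$ outside countably many hypersurfaces.

To state the answer we need some notation. Write $x=(a,b)\in\bC^{l+r}$ and $\pi(x)=a$. Let $Z$ be the set of those $x$ for which two of the numbers $a_i,b_j$ coincide. Put $G=(V/Q)^{1/k}$. A \emph{trajectory} is an oriented curve along which $G\,dz>0$ for some branch of $G$. Lengths and angles are measured in the flat metric $|G\,dz|$. Exactly $k+1$ trajectories leave each $b_j$.

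\begin{df}
Let $\K$ be the set of $x\notin Z$ for which there is a subharmonic function $u=u_x$ on $\bC$ with $u=\log|z|+o(1)$ at infinity and
\begin{equation}\label{eq:eik}
(2\,\partial u/\partial z)^k=V/Q\quad\text{a.e.}
\end{equation}
A trajectory leaving $b_j$ is \emph{active} if $u$ initially grows along it at unit speed. A point of $\K$ is a \emph{cell point} if two trajectories are active at each $b_j$. It is a \emph{wall point} if three are active at one $b_j$ and two at each of the others.
\end{df}

The function $u$ is unique. It is the logarithmic potential of a probability measure $\nu$ whose Cauchy transform is a $k$-th root of $V/Q$. In \S\ref{s:pot} each active trajectory is prolonged to a path $\ga$ going to $\infty$ outside $\supp\nu$. Let $\Ga_j$ be the set of these paths starting at $b_j$, and set
$$h_\ga=\lim_{z\to\infty,\ z\in\ga}\Big(\log z-\int_{b_j}^zG\,dz\Big),\qquad G\sim1/z .$$
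These functions are locally holomorphic in $x$. Subtracting one of them from the others within each $\Ga_j$, we get a vector $A(x)$ of periods. It has $r$ components near a cell point and $r+1$ near a wall point.

The periods define two objects which depend only on $Q$. The first is the measure $\V_a=|dm_1\cdots dm_r|$, where $m=A/2\pi i$, on the cell points over $a$. The second is the current
$$\Theta=\int_{\bR^{r+1}}[A=2\pi im]\,dm$$
on the set of wall points. Brackets denote currents of integration, and $dd^c\log|f|=[f=0]$.

\begin{theorem}\label{th:main}
\textup{(i)} For almost every $a$, the measure $\V_a$ has mass $1$. It is the weak limit of the normalized counting measures of the Van Vleck polynomials, their roots being taken in all orders.

\textup{(ii)} The function
$$\E(a)=\int\sum_{j=1}^ru_x(b_j)\,d\V_a(x)$$
agrees almost everywhere with a plurisubharmonic function on $\bC^l$, and
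$$\lim_{n\to\infty}\frac{[D_n=0]}{n\binom{n+r}{r}}=dd^c\E=\pi_*\Theta$$
in the sense of currents.
\end{theorem}

Part (ii) is our main result. Part (i) is needed to state it, and is a form of Conjecture~1 of \cite{STT}. The proof also shows that $\deg D_n\sim rn\binom{n+r}{r}$. Moreover, up to a vanishing proportion, Heine's hypersurface consists of simple branchings, labelled locally by a lattice of rank $r+1$.

For the Heun equation the limit can be computed. For non-real $a$, let $b_0(a)$ be the Chebotarev centre of $0,1,a$. This is the triple point of the compact set $\Ga_Q$ of \cite{STT}.

\begin{theorem}\label{th:Heun}
Take \eqref{eq:class} with $k=2$, $r=1$ and $Q=z(z-1)(z-a)$. Give mass $1/n(n+1)$ to each value of $a$ at which the $n$-th spectral polynomial $\prod_VV$ has a multiple root, counted as a zero of $D_n$. These measures converge weakly to the probability measure with density
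$$\frac{2}{|a(a-1)|^2}\left(\int_\bC\frac{d^2z}{|z(z-1)(z-a)(z-b_0(a))|}\right)^{-1},\qquad a\notin\bR .$$
In particular, every open subset of the plane contains at least $cn^2$ of these values, counted with multiplicity, for some $c>0$ and all large $n$.
\end{theorem}

Both theorems rest on a local normal form. In \S\ref{s:local} the Van Vleck polynomials are defined by $r$ polynomial equations $R(x)=0$.

\begin{theorem}\label{th:local}
Let $x_0\in\K$. There are a ball $N$ about $x_0$ and a number $\eta>0$ such that the following holds for all large $n$. There exist zero-free holomorphic functions $F_\ga$ on $N$, with $\log|F_\ga|=n\re h_\ga+O(\log n)$, and a continuous map $M:N\to GL_r(\bC)$ such that
$$\Big|(MR)_j-\sum_{\ga\in\Ga_j}F_\ga\Big|\le e^{-\eta n}\min_{\ga\in\Ga_j}|F_\ga|,\qquad j=1,\dots,r.$$
\end{theorem}

\begin{rem}
We begin with Theorem~\ref{th:local}. It produces branch points near the walls, and so bounds $[D_n=0]$ from below. A comparison of degrees then shows that almost nothing else remains. Passing from a lower bound to equidistribution in this way is a familiar device in complex dynamics.
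\end{rem}

\section{On subharmonic solutions of $(2\,\partial u/\partial z)^k=V/Q$}\label{s:pot}

Let $x\notin Z$. We call the points $a_i,b_j$ \emph{singular}, and use the flat coordinate $w=\int G\,dz$ elsewhere. Near infinity we normalize $w=\log z+o(1)$. A point is \emph{generic} if no trajectory starting there runs into a singular point. Almost every point is generic.

A solution of \eqref{eq:eik} has its gradient in $L^p_{loc}$ for some $p>2$. It is therefore continuous, and it is $1$-Lipschitz in the flat metric. We use the following result of Bergkvist and Rullg\aa rd \cite[Cor.~1]{BR}, as in \cite{HS}: a subharmonic function on a convex domain whose gradient lies a.e.\ in a finite set is a maximum of finitely many affine functions.

\begin{lemma}\label{lm:asc}
Let $v$ be continuous and subharmonic on $\bC$, let $c\ge-\infty$, and suppose that $v$ satisfies \eqref{eq:eik} on $\{v>c\}$.
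\begin{enumerate}
\item[(a)] If $v>c$ grows at unit speed along a piece of a trajectory, it continues to do so until a singular point is met, and $v=\re w+\mathrm{const}$ near each interior point. From each generic point of $\{v>c\}$ such an \emph{ascending} trajectory runs to $\infty$.
\item[(b)] If $x\in\K$ and $v\le\log|z|+o(1)$, then $v\le\max(u_x,c)$.
\item[(c)] If $c=-\infty$, then $v=\re w+\mathrm{const}$ outside a disk whose radius is locally bounded in terms of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinate $w$, the function $v$ is locally a maximum of affine functions whose gradients are $k$-th roots of unity. Convexity gives (a). The ascending trajectory escapes to $\infty$ because $v$ is unbounded on it.

If $z(s)$ is that trajectory, then
$$v(z(0))=v(z(s))-s\le u_x(z(s))-s+o(1)\le u_x(z(0))+o(1).$$
This proves (b) at generic points, and hence everywhere.

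In (c), $v$ is convex and $2\pi i$-periodic on a right half-plane of the variable $w$, so it depends on $\re w$ only. By the maximum principle it is nondecreasing. Its slope is therefore $1$.
\end{proof}

By (b), $u_x$ is unique. By (c) and equicontinuity, $\K$ is closed in the complement of $Z$ and $u_x$ is continuous in $x\in\K$. By (a), $\bC\setminus\supp\nu$ is connected.

Fix $x_0\in\K$ and a small $\eps>0$. Let $z'$ denote the point at distance $\eps$ on a trajectory leaving $b_j$. Then $u(z')\le u(b_j)+\eps$, with equality exactly when the trajectory is active. At least one trajectory is active, as one sees by taking a limit of ascending trajectories from generic points tending to $b_j$.

Each active trajectory is prolonged as follows. Follow it to $z'$. Then follow a short, slightly slanted segment to a generic point, staying where $u=\re w+\mathrm{const}$. Then follow the ascending trajectory to $\infty$. The resulting path $\ga$ meets $\supp\nu$ only at $b_j$, the function $u$ increases along it, and $\re h_\ga=u(b_j)$. For $x$ near $x_0$ we deform the first two pieces and keep the third. Thus $|\arg(G\,dz)|$ stays as small as we wish along $\ga$.

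\begin{lemma}\label{lm:max}
For $x\in\K$ near $x_0$ we have $u_x(b_j)=\max_{\ga\in\Ga_j}\re h_\ga(x)$. The active trajectories at $x$ correspond to those $\ga$ which attain the maximum.
\end{lemma}

\begin{proof}
If convex functions converge to an affine function, their gradients converge locally uniformly. In the coordinate $w$ the gradient of $u_x$ takes only finitely many values. Hence $u_x=\re w+\mathrm{const}$ along $\ga$ beyond $z'$, so that $u_x(z')=\re h_\ga+\eps$. Inactive trajectories remain inactive by continuity, and some trajectory is active.
\end{proof}

The next lemma makes all our intersections transversal. The computation in case (b) is a version of the Hermitian area form for flat cone metrics, see \cite{Th}.

\begin{lemma}\label{lm:indep}
Let $c_\ga\in\bC$ satisfy $\sum_{\ga\in\Ga_j}c_\ga=0$ for every $j$, and put $h=\sum c_\ga h_\ga$. Suppose that $\partial h/\partial b=0$ at $x_0$. Suppose also that either
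\begin{enumerate}
\item[(a)] $\partial h/\partial a=0$ at $x_0$, or
\item[(b)] each $\Ga_j$ has at most two nonzero coefficients.
\end{enumerate}
Then all $c_\ga$ vanish.
\end{lemma}

\begin{proof}
Off $\supp\nu$ let $G=2\,\partial u/\partial z$, and put
$$H(z)=\frac1{2\pi i}\sum c_\ga\int_\ga\frac{G(s)\,ds}{s-z}.$$
The derivatives of $h$ in $b_j$ and $a_i$ are nonzero multiples of $H(b_j)$ and $H(a_i)$. Thus $H(b_j)=0$.

From the right side of $\ga$ to the left side, $H$ jumps by $c_\ga G$. The chain $\sum c_\ga\ga$ has no boundary, so there is a function $e$, locally constant off the paths, which jumps by $c_\ga$. Then $\phi=e-H/G$ is holomorphic on $\bC\setminus\supp\nu$. It is $O(\log|z|)$ at infinity, and so it is holomorphic there too. We claim that $\phi$ is constant.

In case (a), integration by parts and partial fractions give
$$H'(z)=\frac1k\sum_j\frac{H(z)-H(b_j)}{z-b_j}-\frac1k\sum_i\frac{H(z)-H(a_i)}{z-a_i}=\frac{G'}{G}H .$$
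Hence $\phi'=0$.

In case (b), put $f=H/G$. The form $\bar f\,df$ does not depend on the branch of $G$, and we apply Stokes' formula to it on the complement of the paths. Near $a_i$ we have $f=O(|z-a_i|^{1/k})$. Near $b_j$ we have $f=\mathrm{const}+O(|z-b_j|^{1-1/k})$ between consecutive paths, because $H(b_j)=0$. These expansions may be differentiated. So small circles about the singular points contribute nothing, and neither does a large circle.

Let $\phi_\ga$ be the limit of $\phi$ at the initial point of $\ga$, taken along $\ga$. The two sides of $\ga$ contribute $\bar c_\ga(\phi_\ga-\phi(\infty))$. Therefore
$$2i\int|\phi'|^2\,d^2z=\sum\bar c_\ga\phi_\ga .$$
Consider a root $b_j$ with $c_\ga=-c_{\ga'}=c$. Let $\theta$ be the counterclockwise angle from $\ga$ to $\ga'$, and $\theta'$ the one from $\ga'$ to $\ga$. Then $\theta+\theta'=2\pi+2\pi/k$. Each angle is at least $2\pi/k$, so each is at most $2\pi$.

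Let $f_0$ be the limit of $f$ at $b_j$ on the left side of $\ga$. On the right side of $\ga'$ the limit is $e^{i\theta}f_0$. Completing the turn gives $f_0-c=e^{i\theta'}(e^{i\theta}f_0-c)$. Hence
$$\bar c\,(\phi_\ga-\phi_{\ga'})=\bar c\,(e^{i\theta}-1)f_0=-2i|c|^2\,\frac{\sin(\theta/2)\sin(\theta'/2)}{\sin(\pi/k)} .$$
Thus $\int|\phi'|^2\,d^2z\le0$, and the claim follows.

Subtracting a constant from $e$, we now have $H=eG$. Since $H$ is holomorphic off the paths, $e\nu=0$ there. Suppose that some $c_\ga\ne0$. Among the initial points of such paths choose $b_j$ with the smallest $u(b_j)$. Consider a small sector at $b_j$ between consecutive active trajectories.

If the sector meets $\supp\nu$, then $e=0$ on it. Otherwise $u=\re w+\mathrm{const}$ on it, so its angle is $2\pi$ and it meets $\{u<u(b_j)\}$. A component of this set meets no path with $c_\ga\neq0$, and it carries positive mass by the minimum principle. So again $e=0$ on the sector. Thus $e$ has no jumps at $b_j$, a contradiction.
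\end{proof}

\section{Proving Theorem~\ref{th:local}}\label{s:local}

\subsection{The equations}
Put $L=\la_n^{-1}\dq-V$. For large $n$ and all integers $m\ge0$ we have
$$|1-\la_m/\la_n|\ge c\min(1,|n-m|/n).$$
Hence there is a unique monic $S=\sum s_jz^{n-j}$ such that $R=LS$ has degree less than $r$. We identify $R=\sum_{i=1}^rR_iz^{r-i}$ with its coefficient vector.

The recursion for $s_j$ shows that $s_j$ and $R_i$ are polynomials in $x$, of degrees at most $j$ and $n+i$. It also gives $|s_j|\le(Cn)^j/j!$, locally uniformly in $x$. Thus
\begin{equation}\label{eq:growth}
\tfrac1n\log|S(z)|\le\log|z|+C/|z| .
\end{equation}

The Van Vleck polynomials are the solutions of $R=0$. Let $J$ be the Jacobian of $R$ with respect to the coefficients of $V$; its degree in $x$ is at most $rn$. Define $D_n(a)$ as the product of the values of $J$ over all solutions, with multiplicities.

At $a=0$ the top-degree parts of the $R_i$ are the equations for the operator $z^m\mapsto\la_mz^{m+r}$. Comparing lowest terms shows that their only solution is $V=z^r$. So the variety $X_n=\{R=0\}\subset\bC^{l+r}$ is finite over $\bC^l$, of degree $r!\binom{n+r}r$, and $|b|\le C_n(1+|a|)$ on it. Consequently $D_n$ is a polynomial of degree at most $rn\binom{n+r}{r}$.

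\begin{lemma}\label{lm:bound}
\textup{(a)} If $x_n\in X_n$ and $x_n\to x\notin Z$, then $x\in\K$.

\textup{(b)} Let $x_0\in\K$ and $\eta>0$, and let $z$ range over a compact set. For $x$ near $x_0$ and large $n$,
$$|S(z)|\le e^{\eta n}\big(e^{nu_{x_0}(z)}+\|R\|\big).$$
\end{lemma}

\begin{proof}
Take any sequence $x_n\to x\notin Z$. The mean of $\frac1n\log|S|$ over the circle $|z|=\rho$ is at least $\log\rho$. In view of \eqref{eq:growth} we may pass to a subsequence such that $\frac1n\log|S|\to v$ in $L^1_{loc}$, with $v$ subharmonic, and $\frac1n\log\|R\|\to c\in[-\infty,\infty)$. Then $S'/nS\to2\,\partial v/\partial z$ in $L^1_{loc}$.

For $m\ge1$ and $p=3/(2m+2)$, the integral of $|(S'/S)^{(m)}|^p$ over a disk is $O(n)$. Hence $n^{-m-1}(S'/S)^{(m)}\to0$ locally in measure, and so $S^{(i)}/n^iS\to(2\,\partial v/\partial z)^i$ in the same sense.

Dividing $LS=R$ by $S$, we obtain \eqref{eq:eik} for $v$ on $\{v>c\}$. The function $\max(v,c)$ is thus continuous, and Lemma~\ref{lm:asc} applies to it. Part (a) follows from Lemma~\ref{lm:asc}(c) and our two bounds at infinity. If (b) failed, we could choose such a sequence with $x=x_0$ along which it fails. This would contradict Lemma~\ref{lm:asc}(b) and Hartogs' lemma.
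\end{proof}

\subsection{Solutions of the adjoint equation}
Fix $j$. In this subsection $\ga$ runs over $k+1$ paths from $b_j$: the paths of $\Ga_j$, and the segments of length $\eps$ of the trajectories which are inactive at $x_0$. All estimates are uniform for $x$ near $x_0$.

Let $L^*$ be the formal adjoint of $L$, and put $s=n\int_{b_j}^zG\,dz$. Along $\ga$, for $|s|\ge1$, the equation $L^*\psi=0$ reads
$$(-\partial_s)^k\psi=\psi+\sum_{i<k}e_i\,\partial_s^i\psi,\qquad e_i=O(|s|^{-1}+n^{-1}).$$
Indeed, each lower term loses a factor $n$ or a factor $n|G||z-b_j|\asymp\min(|s|,n)$.

Write this equation as a system for a vector $(\Psi_0,\Psi')$ in which the constant part is diagonal, with $\Psi_0$ belonging to the characteristic root $-1$. Since $ds$ is nearly positive, this root gives strictly the fastest decay. Fix a narrow cone $|\Psi'|\le\delta|\Psi_0|$, and then a large $s_0$. Differentiating $|\Psi_0|$ and $|\Psi'|$ gives the following for $|s|\ge s_0$ and large $n$.
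\begin{itemize}
\item The cone is invariant as we move towards $b_j$.
\item In the cone, $|\psi|\asymp|\Psi_0|$ and $\partial_s\log\Psi_0=-1+O(|s|^{-1}+n^{-1})$.
\item A solution which leaves the cone as we move outwards never returns, and from then on decays at a strictly slower exponential rate, if at all.
\end{itemize}

For an inactive $\ga$, let $\psi_\ga$ be the solution with $(\Psi_0,\Psi')=(1,0)$ at the endpoint $z'$.

For $\ga\in\Ga_j$ we start from infinity, which is a regular singular point. We have $L^*z^{-m-r-1}=(\la_m/\la_n-1)z^{-m-1}+\cdots$, and $\la_m\ne\la_n$ for $m>n$. So there is a solution $z^{-n-r-1}(1+O(1/z))$. Let $\psi_\ga$ be its continuation along $\ga$. Its rate of decay forces it to lie in the cone, both along $\ga$ and along all radii outside a fixed disk.

Outside that disk, the logarithmic derivative of $z^{r+1}e^{nw}\Psi_0$ is $O(1/|z|)$ uniformly in $n$, and it vanishes to second order at $\infty$. By Schwarz's lemma it is uniformly $O(|z|^{-2})$. Integrating from $\infty$ along $\ga$, we get
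\begin{equation}\label{eq:size}
\log|\psi_\ga|=-n\re h_\ga+O(\log n)\quad\text{at }|s|=s_0,\qquad\ga\in\Ga_j .
\end{equation}

Now put $y=\sigma n^{k/(k+1)}(z-b_j)$, where $\sigma^{k+1}=V'(b_j)/Q(b_j)$. In this variable $L^*\psi=0$ converges to $(-\partial_y)^k\psi=y\psi$. Let $\omega=e^{2\pi i/(k+1)}$. The limit equation has the classical solutions
$$\Ai_m(y)=\int_{\omega^m\mathcal C}\exp\Big(\frac{p^{k+1}}{k+1}-yp\Big)dp,\qquad m=0,\dots,k,$$
where $\mathcal C$ runs from $\infty e^{-\pi i/(k+1)}$ to $\infty e^{\pi i/(k+1)}$ in the right half-plane. They have three properties which we need.
\begin{itemize}
\item By the saddle point method, $\Ai_m$ decays like $e^{-s}$, up to a power, along the ray $\omega^{-m}\bR_+$. Up to a factor it is the only solution which stays in the cone there.
\item $\sum\Ai_m=0$, and this is the only linear relation. Indeed $\Ai_m^{(i)}(0)=\omega^{m(i+1)}\Ai_0^{(i)}(0)\ne0$ for $0\le i<k$.
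\item By Hankel's formula, the integral of $\Ai_m$ along its ray equals $2\pi i/(k+1)$.
\end{itemize}

Normalize $\psi_\ga$ at $|s|=s_0$. Every limit of these normalized solutions is a nonzero solution staying in the cone, and hence a multiple of the corresponding $\Ai_m$. So for large $n$ there is a relation
$$\sum_\ga d_\ga\psi_\ga=0\quad\text{near }b_j,$$
unique up to a factor, and it can be normalized so that $d_\ga\psi_\ga\to\Ai_m$. We fix the factor by prescribing the value of one term at $b_j$. Then the $d_\ga$ are holomorphic in $x$ and do not vanish.

\subsection{End of the proof}
For a polynomial $P$ of degree less than $r$ put
$$\ell_j(P)=\sum_\ga d_\ga\int_\ga\psi_\ga P\,dy .$$
The integrands decay exponentially in $s$, so $\ell_j(P)\to2\pi i\,P(b_j)$. Thus $\ell=(\ell_1,\dots,\ell_r)$ is an invertible linear map, bounded together with its inverse.

Lagrange's identity reads $\psi LS-SL^*\psi=B(\psi,S)'$, where $B$ is a bilinear differential expression. For $\ga\in\Ga_j$ the leading terms give $B(\psi_\ga,S)\to\la'(n)/\la_n\sim k/n$ at infinity. Integrate the identity along each $\ga$ and add with weights $d_\ga$. The terms at $b_j$ cancel, and we obtain
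$$\ell_j(R)=\sum_{\ga\in\Ga_j}F_\ga+E_j,\qquad F_\ga=\sigma n^{k/(k+1)}\,d_\ga\,\la'(n)/\la_n .$$
By \eqref{eq:size}, $F_\ga$ has the required size.

The term $E_j$ comes from the endpoints $z'$ of the inactive paths. There $d_\ga\psi_\ga$ and its first $k-1$ derivatives are $O(n^Ce^{-n\eps})$, while $u_{x_0}(z')<u_{x_0}(b_j)+\eps$. Put $\tau_j=\min_{\Ga_j}|F_\ga|$ and $q=\ell(R)$. By Lemma~\ref{lm:bound}(b) and Cauchy's estimates, on a small ball $N$ and for some $\eta>0$ we have
$$|E_j|\le e^{-2\eta n}(\tau_j+\|q\|).$$
Split $E_j$ as
$$E_j=\frac{E_j\tau_j^2}{\tau_j^2+\|q\|^2}+\sum_iP_{ji}\,q_i,\qquad P_{ji}=\frac{E_j\,\bar q_i}{\tau_j^2+\|q\|^2}.$$
The first term is $O(e^{-2\eta n}\tau_j)$, and $\|P\|=O(e^{-2\eta n})$. So $M=(I-P)\ell$ has the required properties. \qed

\section{Proving Theorem~\ref{th:main}}

\subsection{Cells and walls}\label{ss:count}
We work in the ball $N$ of Theorem~\ref{th:local}, and put $U_j=\max_{\Ga_j}\re h_\ga$. We shrink $N$ so that the independence statements of Lemma~\ref{lm:indep} hold throughout it.

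Multiplication by $M$ does not change the Brouwer degree. So for fixed $a$, Rouch\'e's theorem lets us count the points of $X_n$ as zeros of the system
\begin{equation}\label{eq:model}
\sum_{\ga\in\Ga_j}F_\ga=0,\qquad j=1,\dots,r.
\end{equation}
This is valid in any domain on whose boundary $\max_j|\sum_{\Ga_j}F_\ga|/\tau_j$ is bounded below. Note also that $\frac1n\,d\log F_\ga\to dh_\ga$ locally uniformly, since the real parts converge.

Suppose first that at some point of $N$ each maximum $U_j$ is attained exactly twice. Near that point the other terms of \eqref{eq:model} are exponentially smaller. The system becomes $e^{nA_j^{(n)}}=-1$, where $\re A^{(n)}\to\re A$ and $dA^{(n)}\to dA$. By Lemma~\ref{lm:indep}(b), $(a,A)$ are local coordinates. Hence for each $a$ there is exactly one point of $X_n$ within $o(1/n)$ of each point of this lattice, and there are no others.

By Lemmas~\ref{lm:bound}(a) and \ref{lm:max}, our point is therefore a cell point of $\K$. Near it,
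\begin{equation}\label{eq:cell}
n^{-r}[X_n]\to\int_{\bR^r}[A=2\pi im]\,dm,
\end{equation}
and the points over each fixed $a$, with weights $n^{-r}$, converge to $\V_a$.

Suppose next that one maximum, say $U_1$, is attained three times and the others twice. Let $A_0,A_1$ be the two periods belonging to $b_1$. Denote by a prime the derivative along the curve on which $a,A_2,\dots,A_r$ are constant. By Lemma~\ref{lm:indep}(b), the numbers $A_0'$, $A_1'$ and $A_0'-A_1'$ do not vanish. Put
$$\xi_0=\frac{A_1'}{A_0'-A_1'},\qquad\xi_1=\frac{-A_0'}{A_0'-A_1'},\qquad\xi_2=\dots=\xi_r=-1 .$$
Then
\begin{equation}\label{eq:double}
1+\xi_0+\xi_1=0,\qquad A_0'\xi_0+A_1'\xi_1=0,\qquad A_0'^2\xi_0+A_1'^2\xi_1=A_0'A_1'\ne0 .
\end{equation}
Let $Y_n$ be the set where $e^{nA_i^{(n)}}=\xi_i$ for $i=0,\dots,r$. By Lemma~\ref{lm:indep}(a) it is a union of submanifolds of codimension $r+1$, indexed by a lattice, and $n^{-r-1}[Y_n]\to\Theta$.

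Take points $x_n\in Y_n$ converging to a limit, and write $x=x_n+y/n$. After normalization, \eqref{eq:model} converges to
$$1+\xi_0e^{dA_0(y)}+\xi_1e^{dA_1(y)}=0,\qquad e^{dA_j(y)}=1\quad(j\ge2).$$
By \eqref{eq:double}, near $y=0$ this is a double cover of the $a$-space, simply ramified along $\ker dA$. By Rouch\'e's theorem, $X_n$ also has two points over each $a$ there, and they converge to those of the limit.

Let $t_1,t_2$ be the values of $dA_0(y)$ at these two points. The holomorphic function $(t_1-t_2)^2$ converges to a function with a simple zero along a hyperplane. So it too vanishes simply along a smooth hypersurface. The two points are interchanged around this hypersurface, and hence coincide on it.

Thus, by compactness, each sheet of $Y_n$ is approximated, to within $o(1/n)$ and with tangent planes converging, by a sheet along which $X_n$ is ramified. Each such sheet contributes its projection to the divisor of $D_n$. A Van Vleck polynomial appears $r!$ times in $X_n$, and $n\binom{n+r}r\sim n^{r+1}/r!$. We conclude that every limit $\Xi$ of the currents $[D_n=0]/n\binom{n+r}{r}$ satisfies
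\begin{equation}\label{eq:lower}
\Xi\ge\pi_*\Theta .
\end{equation}

\subsection{The limit current}
On $N$ consider the Bedford--Taylor product
$$T=dd^cU_1\wedge\dots\wedge dd^cU_r .$$
By Lemma~\ref{lm:indep}(a), the differences of the $h_\ga$ within the sets $\Ga_j$ form part of a coordinate system. So $T$ is computed from the standard formulas for $\log\max|\zeta_i|$. It is carried by the cell points, where it equals the right side of \eqref{eq:cell}. The same formulas give
\begin{equation}\label{eq:wall}
dd^c(U_1+\dots+U_r)\wedge T=\Theta .
\end{equation}

By \eqref{eq:cell} the local definitions of $T$ agree on overlaps. They define a closed positive current on the complement of $Z$, supported in $\K$. It is dominated by every limit of $n^{-r}[X_n]$, so its mass is locally finite near $Z$. By the Skoda--El Mir theorem \cite[Ch.~III]{De}, its extension by zero across $Z$ is closed.

For a fixed operator, the roots of the Van Vleck polynomials accumulate only in the convex hull of the $a_i$ \cite{Sh1}. Cell points are such accumulation points, so $\pi$ is proper on $\supp T$. Hence $\pi_*T$ is a constant $d\le1$. It equals the mass of $\V_a$ for almost every $a$.

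\begin{lemma}
$d=1$.
\end{lemma}

\begin{proof}
Cell points persist when $a$ moves, so the mass of $\V_a$ is lower semicontinuous in $a$. It suffices to show that it is at least $1$ when the $a_i$ are real and distinct.

Since $\V_a$ depends only on $Q$, we may use the operator \eqref{eq:class}. By Br\"and\'en's theorem \cite{Br}, see also \cite[\S1.2]{Sh1}, all $V$ and $S$ then have real roots. Moreover, every arrangement of the $r$ roots of $V$ among the $n$ roots of $S$ occurs. If the $V$ converge, the root-counting measures of the $S$ converge to a measure $\nu$ whose Cauchy transform is a branch of $G$ \cite{HS}. This measure has no atoms. Therefore, for $b_1\le\dots\le b_r$ ranging over such limits, the vector of masses $m_j=\nu([b_j,\infty))$ fills a simplex of volume $1/r!$.

The masses are smooth functions of $b$ on each of the finitely many strata defined by the order and the coincidences of the points $a_i,b_j$. So the strata contained in $Z$ have an image of measure zero.

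Off $Z$, the argument of $G$ lies in $[-\pi,0]$ in the upper half-plane. Just to the right of $b_j$ its boundary value is $-\pi p/k$, with $1\le p\le k$. It follows that the active trajectories are exactly the two leaving $b_j$ in the directions $e^{\pm\pi ip/(k+1)}$. So we are at a cell point, and $A_j=\pm2\pi im_j$ up to a constant. Summing over the $r!$ orders of the roots gives mass at least $1$.
\end{proof}

Part (i) of the theorem follows. The counting measures dominate $\V_a$ in the limit by \S\ref{ss:count}, and both have mass $1$.

\subsection{Comparison of degrees}
Let $\Sigma(x)=\sum_ju_x(b_j)$. By Lemma~\ref{lm:max} and \eqref{eq:wall} we have $dd^c(\Sigma T)=\Theta$ off $Z$. Also $\E=\pi_*(\Sigma T)$. We must show that no mass is hidden on $Z$.

Let $\Omega\subset\bC^l$ be the set where no three $a_i$ coincide. Over compact subsets of $\Omega$, the function $\Sigma$ is bounded on $\supp T\setminus Z$. The upper bound follows from Lemma~\ref{lm:asc}(c) and the maximum principle. For the lower bound, choose a Euclidean ray from $b_j$ making an angle of at least $\pi/l$ with the direction to every $a_i$. At most two of the $a_i$ are close to $b_j$. So $|G|\le C|z-b_j|^{-1/k}$ on a bounded part of the ray, and the Lipschitz property of $u$ bounds $u(b_j)$ from below.

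Let $f$ be a polynomial defining $Z$, scaled so that $|f|\le1$ on the bounded region under consideration. Let $\chi$ be smooth, convex and nondecreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi(0)=1$. The functions $\chi_\delta=\chi(\delta\log|f|)$ are plurisubharmonic and vanish near $Z$. They increase to $1$ off $Z$ as $\delta\to0$.

The current $T$ is closed and has no mass on $Z$. Hence the positive currents $dd^c\chi_\delta\wedge T$ and $dd^c\chi_\delta^2\wedge T$ tend to zero, and so do their local masses. The second of them dominates $2\,d\chi_\delta\wedge d^c\chi_\delta\wedge T$.

Let $\alpha$ be a positive test form of bidegree $(l-1,l-1)$ on $\Omega$. Then
$$\int\chi_\delta\,\Theta\wedge\pi^*\alpha=\int\Sigma\,T\wedge dd^c(\chi_\delta\,\pi^*\alpha).$$
On the right, the terms containing derivatives of $\chi_\delta$ tend to zero. For the mixed terms this follows from the Cauchy--Schwarz inequality. Therefore $dd^c\E=\pi_*\Theta$ on $\Omega$.

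The complement of $\Omega$ has codimension two. So $\E$ extends to a plurisubharmonic function on $\bC^l$, and $dd^c\E$ has no mass outside $\Omega$. By \eqref{eq:lower}, the current $\Xi-dd^c\E$ is closed and positive on $\bC^l$.

Finally we compare degrees, that is, Lelong's densities at infinity. The scaling $x\mapsto tx$ preserves $\K$ and the periods $A$, and adds $\log|t|$ to each $u_x(b_j)$. Since $d=1$,
$$\E(ta)=\E(a)+r\log|t| .$$
Thus $dd^c\E$ has degree $r$. The bound on $\deg D_n$ shows that the normalized currents have locally bounded mass, and that $\Xi$ has degree at most $r$. A closed positive current of degree zero vanishes. Hence $\Xi=dd^c\E$ for every limit $\Xi$, which proves (ii). \qed

\section{Proving Theorem~\ref{th:Heun}}

For \eqref{eq:class} with $k=2$ and $r=1$, the polynomial $D_n$ is homogeneous and invariant under translations of the roots. So Theorem~\ref{th:main} descends to the parameter $a$ of the triple $(0,1,a)$. The limit is a probability measure, the projection of $|dm_0\,dm_1|$ from the set of wall points.

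At a wall point three arcs of $\supp\nu$ meet at $b$. By Theorem~2 and Proposition~1 of \cite{STT}, see also \cite{MFR2}, this happens exactly when $a\notin\bR$ and $b=b_0(a)$. The numbers $m_0,m_1$ are then the masses of two of the arcs.

Thus $A_0,A_1$ are the integrals of $(z-b)\,dz/y$ over a basis of cycles of the elliptic curve $y^2=(z-b)Q(z)$. Their derivatives in $b$ are the periods of $-dz/2y$. Their derivatives in $a$ are the periods of $(z-b)\,dz/2(z-a)y$. The last form has a single pole, at $z=a$, and the residue there of its product with $-\int dz/2y$ is $-1/Q'(a)$. Put
$$W=\partial_bA_0\,\partial_aA_1-\partial_bA_1\,\partial_aA_0,\qquad I=\int_\bC\frac{d^2z}{|(z-b)Q(z)|}.$$
Riemann's bilinear relations give
$$|W|=\frac{2\pi}{|Q'(a)|},\qquad\big|\im\big(\overline{\partial_bA_0}\,\partial_bA_1\big)\big|=\frac I2 .$$
On the wall $dA_i=2\pi i\,dm_i$ with $m_i$ real. Eliminating $db$, we find
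$$W\,da=2\pi i\,(\partial_bA_0\,dm_1-\partial_bA_1\,dm_0).$$
Taking areas gives $|W|^2\,d^2a=2\pi^2I\,|dm_0\,dm_1|$. Hence
$$|dm_0\,dm_1|=\frac{2\,d^2a}{|Q'(a)|^2\,I}.$$
Since $Q'(a)=a(a-1)$, this is the stated density. It is positive off the real line, which gives the last assertion. \qed

\section{Final remarks}

\noindent{\bf 1.} For $k=2$ the Van Vleck polynomials encode the joint eigenvalues of the $\mathfrak{sl}_2$ Gaudin Hamiltonians. Theorem~\ref{th:main} therefore gives the limiting distribution of the complex level crossings of that model, for any number of points and fixed weights.

\medskip
\noindent{\bf 2.} For $r=1$ the wall points are the triple points of the limiting spectrum. Shapiro \cite{Sh2} conjectures that this spectrum is always a tree. We have not settled that conjecture. Our proof does not need it, because a triple point contributes positively to $\Theta$ whatever the cyclic order of its edges.

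\medskip
\noindent{\bf 3.} Theorem~\ref{th:Heun} shows that for the Heun equation the collisions are asymptotically dense. We do not know this in general.

\begin{pr}
Is the support of $dd^c\E$ the whole of $\bC^l$ for all $k$ and $r$?
\end{pr}

\begin{thebibliography}{MFR2}
\bibitem[BR]{BR} T.~Bergkvist, H.~Rullg\aa rd, On polynomial eigenfunctions for a class of differential operators, Math. Res. Lett. 9 (2002), 153--171.
\bibitem[BCG]{BCG} M.~Bertola, E.~Chavez-Heredia, T.~Grava, Exactly solvable anharmonic oscillator, degenerate orthogonal polynomials and Painlev\'e II, Comm. Math. Phys. 405 (2024).
\bibitem[Br]{Br} P.~Br\"and\'en, A generalization of the Heine--Stieltjes theorem, Constr. Approx. 34 (2011), 135--148.
\bibitem[De]{De} J.-P.~Demailly, Complex analytic and differential geometry, online book, 2012.
\bibitem[GR]{GR} D.~Guzzetti, D.~Rachenkov, Generalized Hermite polynomials and spectral degeneracies of a singular sextic oscillator, arXiv:2606.30357.
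\bibitem[He]{He} E.~Heine, Handbuch der Kugelfunctionen, vol.~1, G.~Reimer, Berlin, 1878.
\bibitem[HS]{HS} T.~Holst, B.~Shapiro, On higher Heine--Stieltjes polynomials, Israel J. Math. 183 (2011); arXiv:0904.0218.
\bibitem[MFR1]{MFR1} A.~Mart\'inez-Finkelshtein, E.~A.~Rakhmanov, Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials, Comm. Math. Phys. 302 (2011), 53--111.
\bibitem[MFR2]{MFR2} A.~Mart\'inez-Finkelshtein, E.~A.~Rakhmanov, On asymptotic behavior of Heine--Stieltjes and Van Vleck polynomials, arXiv:0903.2614.
\bibitem[Sh1]{Sh1} B.~Shapiro, Algebro-geometric aspects of Heine--Stieltjes theory, J. Lond. Math. Soc. (2) 83 (2011), 36--56.
\bibitem[Sh2]{Sh2} B.~Shapiro, Van Vleck spectra of high-order Heun operators: finite-band universality and exterior asymptotics, arXiv:2607.02700.
\bibitem[STT]{STT} B.~Shapiro, K.~Takemura, M.~Tater, On spectral polynomials of the Heun equation. II, arXiv:0904.0650.
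\bibitem[ShT]{ShT} B.~Shapiro, M.~Tater, On spectral asymptotic of quasi-exactly solvable quartic, arXiv:1412.3026.
\bibitem[Th]{Th} W.~P.~Thurston, Shapes of polyhedra and triangulations of the sphere, Geom. Topol. Monogr. 1 (1998), 511--549.
\end{thebibliography}
\end{document}
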